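\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\BC{\mathbb C}\def\BG{\mathbb G}\def\BL{\mathbb L}\def\BQ{\mathbb Q}\def\BZ{\mathbb Z}
\def\CH{\mathcal H}\def\CF{\mathcal F}\def\CQ{\mathcal Q}\def\fS{\mathfrak S}
\def\bmu{\boldsymbol\mu}\def\z{\zeta}\def\ga{\gamma}\def\e{\varepsilon}\def\la{\lambda}
\def\Gn{\Gamma_{<0}}\def\Nh{N^{\mathrm{hyp}}}\def\Nr{N^{\mathrm{ref}}}
\DeclareMathOperator{\Uch}{Uch}\DeclareMathOperator{\Deg}{Deg}\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\sgn}{sgn}

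\title{Split spetses for imprimitive reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brou\'e, Malle and Michel proved that seven axioms determine the unipotent characters of the split spets of a primitive spetsial reflection group, with their Frobenius eigenvalues and, up to sign, their degrees. We treat the remaining spetsial groups, $G(e,1,n)$ and $G(e,e,n)$.

We show that Malle's symbols satisfy all seven axioms, and that on the class of all spetsial groups the axioms have no other solution. The proof goes downwards: the data in rank $n$ are forced by the axioms in a larger rank, bounded in terms of $e$ and $n$.

The passage to a larger rank is necessary. Imposed on one group and its parabolic subgroups, the axioms have infinitely many solutions for $G(e,1,n)$ when $e\ge21$ and $n\ge2$, and for $G(e,e,n)$ when $e\ge1200$ and $n\ge3$.
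\end{abstract}

\maketitle
\tableofcontents

\section{From primitive to imprimitive reflection groups}

Let $G$ be a split finite reductive group over a field with $q$ elements, with Weyl group $W$. By Lusztig's classification \cite{Lu1}, the unipotent characters of $G$ are indexed by a set which depends only on $W$. Each of them has a degree, given by a polynomial in $q$, and a Frobenius eigenvalue.

These data obey strong constraints. The characters fall into Harish-Chandra series governed by Hecke algebras. If $\z$ is a regular eigenvalue of $W$, those whose degree does not vanish at $\z$ are governed by a cyclotomic Hecke algebra. The centre of $W$ permutes the latter series. Finally, the characters fall into families, and in each family the degrees are tied to the fake degrees of $W$.

None of these constraints needs the group $G$. They make sense for every \emph{spetsial} reflection group, that is, for products of groups $G(e,1,n)$, groups $G(e,e,n)$, and eighteen exceptional groups.

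For Coxeter groups, a solution characterized by a list of postulates is due to Lusztig \cite{Lu2}. Malle \cite{Ma} attached degrees and eigenvalues to $G(e,1,n)$ and $G(e,e,n)$ by means of symbols, and established their generalized Harish-Chandra theory and a Fourier transform. Brou\'e, Malle and Michel \cite{Spets2} then formulated the constraints as seven axioms, and proved that these have a unique solution for each primitive spetsial group. For the imprimitive groups only some of the axioms had been checked, as Michel points out in \cite{Mi}, and I know of no uniqueness theorem for the two infinite series.

We prove the following; the precise statement is Theorem \ref{main}.
\begin{itemize}
\item \emph{On the class of all spetsial groups the axioms have a solution, unique up to the signs of the cuspidal degrees.}
\item \emph{The data for $G(e,1,n)$ are already forced by the axioms for $G(e,1,N)$ and its parabolic subgroups, for some $N=N(e,n)$, and likewise for $G(e,e,n)$.}
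\item \emph{Uniqueness for one group at a time, as it holds for primitive groups, is false in both infinite series. Moreover $N(e,n)$ cannot be chosen independently of $e$.}
\end{itemize}

The solution is Malle's. Lemma \ref{hook} and Proposition \ref{families} are in substance in \cite{Ma}; we prove them because we need exact constants, and symbols of arbitrary content. The contribution of this paper is the complete verification of the axioms (\S\S3--4) and the uniqueness and non-uniqueness results (\S5). The uniqueness proof lets one row of a symbol grow, a device familiar from the stable representation theory of symmetric groups.

\medskip\noindent\textsc{A particular case.}
Let $W=G(7,1,2)$ and $\z=\exp(2\pi i/7)$. One of Malle's cuspidal characters $\la$ has
\[
\Deg(\la)=\pm\frac{(1-\z)^2(1-\z^2)(1-\z^3)}{49}\,x^3(x-1)(x^{14}-1),\qquad \Fr(\la)=\z^3 .
\]
The regular eigenvalues of $W$ are the $14$th roots of unity, and $\Deg(\la)$ vanishes at all of them. So the axioms for $W$ see $\la$ only through its contribution to a sum of squares. We may change its eigenvalue, or replace it by four characters of half its degree.

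In $G(7,1,3)$, however, the Harish-Chandra series above $\la$ contains a character whose degree does not vanish at $\z^2$. The degree and eigenvalue of that character are prescribed. We shall see that every cuspidal character becomes visible in this way in large rank, and that it can be recovered from what is seen there.

\section{Reflection groups, Hecke algebras, symbols}

\subsection{Notation}
We write $\z_m=\exp(2\pi i/m)$ and $\bmu_m=\langle\z_m\rangle$. For a Laurent polynomial $f$ in $x$, let $f^*$ be obtained by conjugating the coefficients, and put $\delta(f)=\val f+\deg f$. For a finite set $Z$, let $\Delta(Z)$ be the product of the differences of its elements, defined up to sign.

A reflection group $W\subset\GL(V)$ has $\Nr_W$ reflections and $\Nh_W$ reflecting hyperplanes. We put $P_W=\prod_i(1-x^{d_i})$, the product over its $\dim V$ degrees. The fake degree of $\theta\in\Irr(W)$ is denoted by $\Feg(\theta)$.

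We treat the two series together. Fix $e$ and $\e\in\{0,1\}$, with $e\ge2$ if $\e=1$. Put $K=\BQ(\z_e)$, $\Theta_a=\prod_{h=1}^a(1-x^{eh})$, and
\[
\begin{array}{lll}
W_n=G(e,1,n),&P_n=\Theta_n&\text{if }\e=1,\\
W_n=G(e,e,n),&P_n=\Theta_{n-1}(1-x^n)&\text{if }\e=0.
\end{array}
\]
Thus $P_n=P_{W_n}$. The case $e=1$ gives the symmetric groups.

\subsection{Hecke algebras}\label{hecke}
Schur elements are taken with respect to the canonical symmetrizing form of \cite{Spets1}. Consider the Hecke algebra of $G(l,1,r)$ with parameters $Q_1,\dots,Q_l$ for the diagonal generator and $(q,-1)$ for the transpositions. Its irreducible characters are indexed by the $l$-tuples $\nu=(\nu^i)$ of partitions of total size $r$. Their Schur elements $S_\nu=S_\nu(q;Q)$ were computed in \cite{GIM}. We use two forms of the result \cite[Theorems 2.9 and 3.2]{ChJa}.

For $L$ large put $Z_\nu=\{Q_iq^{\nu^i_j+L-j}\mid 1\le i\le l,\ 1\le j\le L\}$. We have $S_\emptyset=1$. If adding a box to $\nu$ gives $\nu'$ and replaces $z\in Z_\nu$ by $qz$, then
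\begin{equation}\label{rec}
(1-q)\frac{S_{\nu'}}{S_\nu}=\pm\frac{\Delta(Z_\nu)}{\Delta(Z_{\nu'})}\prod_i\Bigl(1-\frac{qz}{Q_i}\Bigr).
\end{equation}
Next, let $\bar\nu_1\ge\bar\nu_2\ge\cdots$ be the lengths of all the rows of $\nu$. Then
\begin{equation}\label{shape}
S_\nu=\pm q^{-\sum_j(j-1)\bar\nu_j}\cdot\Bigl(\text{a product of factors }\frac{1-q^h}{1-q}\ (h\ge1)\text{ and }1-q^h\frac{Q_i}{Q_j}\ (i\ne j)\Bigr).
\end{equation}
When $\nu$ is a single row, in component $i$,
\begin{equation}\label{row}
S_\nu=\prod_{h=1}^r\frac{1-q^h}{1-q}\ \prod_{j\ne i}\prod_{h=0}^{r-1}\Bigl(1-q^h\frac{Q_i}{Q_j}\Bigr).
\end{equation}

We also use Clifford theory (\cite{Ar}, \cite{Chl1}). Suppose that the set of the $Q_i$ is stable under $\bmu_p$. The Hecke algebra of $G(l,p,r)$ with parameters $Q_i^p$ (one for each orbit) and $(q,-1)$ is then a subalgebra of index $p$. It carries the restricted form, and splits over any field containing $\bmu_p$, $q$ and the $Q_i$. A $\bmu_p$-orbit of multipartitions $\nu$ with stabilizer of order $p'$ gives $p'$ irreducible characters, and all characters arise once in this way. These $p'$ characters are permuted transitively by $G(l,1,r)$, and have Schur element
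\begin{equation}\label{clifford}
(p'/p)\,S_\nu .
\end{equation}
For $r=2$ and $p$ even there are two classes of transpositions, and the canonical form for independent parameters was obtained only recently \cite[\S7]{CCPP}. Here both classes always have the same parameters. The canonical form is then the restricted one, since the uniqueness argument of \cite[\S2]{Spets1} still applies after this identification.

\subsection{Symbols}
Let $\Gamma$ be the group of monomials $\omega x^a$ with $\omega\in\bmu_e$ and $a\in\BZ$. Subscripts, as in $\Gn$ or $\Gamma_{[a,b]}$, restrict the degree. A \emph{symbol} is a subset $X\subset\Gamma$ containing all monomials of small enough degree and none of large enough degree. Its elements are called \emph{beads}. Put
\[
\det X=\prod_{u\in X\setminus\Gn}u\ \prod_{v\in\Gn\setminus X}v^{-1}.
\]
The \emph{rank} of $X$ is $\deg\det X\ge0$, and its \emph{content} is $|X\setminus\Gn|-|\Gn\setminus X|$. Up to multiplication by $\bmu_e$, the only symbols of rank $0$ and content $0$ or $1$ are
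\[
O_0=\Gn,\qquad O_1=\Gn\cup\{1\},
\]
and the only symbols of rank $1$ and content $0$ are $O'_\eta=(\Gn\setminus\{x^{-1}\})\cup\{\eta\}$, for $\eta\in\bmu_e$.

Let $\ga\in\Gamma$ have degree $d>0$. The $de$ cosets of $\langle\ga\rangle$ are called \emph{runners}. A symbol $C$ is a \emph{$\ga$-core} if $C\subset\ga C$; then $\CQ(C)=\ga C\setminus C$ has one element on each runner. For a multipartition $\nu=(\nu^Q)_{Q\in\CQ(C)}$, let $C[\nu]$ be obtained by multiplying each bead $\ga^{-j}Q$ by $\ga^{\nu^Q_j}$. Every symbol is uniquely of this form. We call $C$ its $\ga$-core and $|\nu|$ its \emph{$\ga$-weight}. Note that $\det C[\nu]=\ga^{|\nu|}\det C$.

For $\ga=x$ we have $\CQ(C)=\{\z_e^ix^{k_i}\mid i\in\BZ/e\}$ with $k_i\in\BZ$. We call $(k_i)$ the \emph{shape} of $C$ and of all the $C[\nu]$. The core $C$ has content $\sum k_i$ and rank $\sum k_i(k_i-1)/2$.

For a root of unity $\z$, let $d$ be the order of $\z^e$, and put $\ga_\z=(x/\z)^d\in\Gamma$. Evaluation at $\z$ induces an isomorphism $\Gamma/\langle\ga_\z\rangle\to\bmu_{de}$.

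Given a symbol $X$, choose $j$ with $x^jX\supset\Gn$. Put $X_+=x^jX\setminus\Gn$, $M=|X_+|$, and
\begin{equation}\label{defs}
s(X)=\pm\frac{\Delta(\bmu_e)^{\lfloor M/e\rfloor}\,x^{c(M)}\prod_{u\in X_+}\Theta_{\deg u}}{\Delta(X_+)},
\qquad c(M)=\sum_{1\le i\le M/e}\binom{M-ie}2 .
\end{equation}
This does not depend on $j$, because
$\Delta(xX_+\cup\bmu_e)=\pm\Delta(\bmu_e)\,x^{\binom M2}\Delta(X_+)\prod_{u\in X_+}(1-x^{e(\deg u+1)})$.
Translating $X$ by an element of $\Gamma$ multiplies $s(X)$ by a root of unity, which is a sign if the content is $0$ or $1$ modulo $e$. One finds
\begin{equation}\label{small}
s(O_0)=\pm1,\qquad s(O_1)=\pm1,\qquad s(O'_\eta)=\pm e(1-\eta x).
\end{equation}

\begin{lemma}\label{hook}\hfill
\begin{enumerate}
\item For a $\ga$-core $C$ we have $s(C[\nu])=\pm s(C)\,(1-\ga)^{|\nu|}\,S_\nu(\ga;\CQ(C))$.
\item $s(X)$ lies in $K[x^{\pm1}]$ and its zeros in $\BC^\times$ are roots of unity. Its order at $\z$ is the $\ga_\z$-weight of $X$.
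\item Let $X$ have content $\e$ and rank $n\ge1$. Then $\val s(X)\le0$. Moreover $s(X)$ divides $\Theta_n$ if $\e=1$, and divides $\Theta_{n-1}(1-\det X)$ if $\e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X=C[\nu]$ and $B=\ga^{-L}C$, so that $Z_\nu=\ga^L(X\setminus B)$. After a translation we may assume $B\supset\Gn$; put $B_+=B\setminus\Gn$. Adding a box replaces a bead $u\notin B$ by $\ga u$. With $g(v)=1-\ga u/v$, this multiplies $s(X)$ by
\[
\pm\prod_{v\in\Gamma_{[0,d-1]}}g(v)\ \prod_{v\in X_+\setminus\{u\}}\frac{u-v}{\ga u-v}.
\]
In the second product, the factors with $v\notin B$ give $\pm\Delta(Z_\nu)/\Delta(Z_{\nu'})$. The factor of $v\in B_+$ is $g(\ga v)/g(v)$. Since
\[
\ga B_+\sqcup\Gamma_{[0,d-1]}=B_+\sqcup\ga^{-L}\CQ(C),
\]
the remaining factors combine to $\prod_{Q}(1-\ga^{L+1}u/Q)$. This is \eqref{rec} with $z=\ga^Lu$.

(2) We have $\Theta_{\deg u}=\prod_{0\le\deg v<\deg u}(1-u/v)$. So, up to a constant and a power of $x$, $s(X)$ is the product of the $1-u/v$ over $u\in X$ and $v\notin X$ with $\deg v<\deg u$. Such a factor has a zero at $\z$, necessarily simple, exactly when $u$ and $v$ lie on the same $\ga_\z$-runner. The number of these pairs is the weight.

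(3) List the degrees of the beads in decreasing order. Each is at least the corresponding degree for $O_\e$, so $\val s(X)\le\val s(O_\e)=0$.

Let $r$ be the $\ga_\z$-weight. The core has rank $n-dr\ge0$. Hence $r\le\lfloor n/d\rfloor$, which is the order of $\Theta_n$ at $\z$. If $\e=0$ and $r>\lfloor(n-1)/d\rfloor$, the core is $O_0$. Then $\det X=\ga_\z^r$, and $1-\det X$ supplies the missing zero.
\end{proof}

\subsection{Degrees and eigenvalues}\label{data}
A symbol $X$ of rank $n$ is \emph{admissible} if it has content $\e$ and if, when $\e=0$, we have $\det X=x^n$. Let $p(X)$ be the order of its stabilizer in $\bmu_e$. For $\e=1$ we have $p(X)=1$, because $\det(\omega X)=\omega\det X$.

Let $U_n$ be a set with $p(X)$ elements for each $\bmu_e$-orbit of admissible symbols $X$ of rank $n$. The cyclic group $G(e,1,n)/W_n$ permutes these $p(X)$ elements transitively. If $X$ has shape $(k_i)$, they receive the degree and eigenvalue
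\begin{equation}\label{malle}
\Deg(X)=\pm\frac{e^{1-\e}P_n}{p(X)\,s(X)},\qquad \Fr(X)=\z_e^{\,c_2(X)},
\end{equation}
where $c_2(X)$ is the coefficient of $t^2$ in $\prod_{i\in\BZ/e}(1+it)^{k_i}\in(\BZ/e)[[t]]$. These are Malle's data in another notation.

By Lemma \ref{hook}, $\Deg(X)\in K[x]$. Choosing integer representatives, we have $c_2=(p_1^2-p_2)/2$ with $p_j=\sum i^jk_i$. Multiplication of $X$ by $\z_e$ adds $(\e-1)p_1$ to $c_2$, and $e$ divides $p_1$ when $\e=0$. So $\Fr(X)$ depends only on the orbit.

\section{Spetsial cyclotomic Hecke algebras}

Numbered references to \cite{Spets2} follow the arXiv text of April 2012.

\subsection{The definition}
Let $w\in W$ be $\z$-regular. Its centralizer $W(w)$ is a reflection group on the $\z$-eigenspace of $w$. For a reflecting hyperplane $I$ of $W(w)$, let $W_I$ be the fixator of $I$ in $W$, and let $e_I$ be the order of its fixator in $W(w)$. Put
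\[
m_I=(\Nr_{W_I}+\Nh_{W_I})/e_I,\qquad F_w=P_W/\det(1-wx)^* .
\]
Let $F_I$ be the analogue of $F_w$ for the coset $W_Iw$. Its numerator is $\prod_i(1-\xi_i^*x^{d_i})$, where $w$ multiplies the basic invariant of $W_I$ of degree $d_i$ in the symmetric algebra of $V$ by $\xi_i$.

A Hecke algebra of $W(w)$ is given by the polynomials $\Pi_I(t,x)$ whose roots in $t$ are the parameters at $I$. The following restates \cite[Definition 4.7]{Spets2}, in the compact type.

\begin{definition}\label{spetsial}
The algebra is \emph{spetsial at $w$} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The roots of $\Pi_I$ have the form $\omega(x/\z)^m$ with $\omega\in\bmu_{e_I}$ and $0\le m\in|ZW|^{-1}\BZ$. We have $\Pi_I\in K(\z)[t,x]$, and $\Pi_I(t,\z')=t^{e_I}-1$ for every $K$-conjugate $\z'$ of $\z$.
\item[(S2)] The only root of highest degree is $(x/\z)^{m_I}$. Multiplying the roots by $\z^{m_I}$ gives a polynomial in $K[t,x]$. Moreover $\Pi_I(0,x)=-(x/\z)^{\Nh_{W_I}}$.
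\item[(S3)] The algebra splits over $K(\z,(x/\z)^{1/|ZW|})$. Its Schur elements lie in $\BZ_K[x^{\pm1}]$, and $F_w/S_\chi\in K[x]$ for all $\chi$. The linear character $\chi_0$ given by the highest roots has $S_{\chi_0}=F_w$, and it is the only character such that $S_{\chi_0}/S_\chi\in K[x]$ for all $\chi$.
\item[(S4)] Condition (S3) holds for the rank one subalgebra at each $I$, with $F_I$ in place of $F_w$.
\end{enumerate}
\end{definition}

For $w=1$ the only candidate is the \emph{spetsial algebra} $\CH_W$, with $\Pi_I=(t-x)(t^{e_I}-1)/(t-1)$.

\subsection{Regular elements of $W_n$}
Let $W=W_n$ be irreducible or a symmetric group. Let $w$ be $\z$-regular, let $d$ be the order of $\z^e$, and put $\ga=\ga_\z$. The coordinates of a regular vector have distinct $e$th powers. None of them vanishes if $\e=1$, and at most one if $\e=0$.

Hence $w$ is conjugate to a sum of $r$ cyclic blocks with characteristic polynomial $t^d-\z^d$, together with one block $(\eta^{-1})$ in case (c) below. In each case we also define a $\ga$-core $O$ and a monomial $\kappa$.
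\[
\begin{array}{c|l|c|c|c|c}
&\text{condition}&W(w)&F_w&O&\kappa\\\hline
\text{(a)}&\e=1,\ n=rd&G(de,1,r)&P_n/(1-\ga)^r&O_1&1\\
\text{(b)}&\e=0,\ n=rd,\ \z^n=1&G(de,e,r)&P_n/(1-\ga)^r&O_0&\z\\
\text{(c)}&\e=0,\ n=rd+1,\ \z^n\ne1&G(de,1,r)&P_n/\bigl((1-\ga)^r(1-\eta x)\bigr)&O'_\eta&\z^{-n}x
\end{array}
\]
In (c), $\eta=\z^{n-1}$; the symbol $O'_\eta$ is a $\ga$-core because $\ga\ne\eta x$.

Let $\CH_W(w)$ be the Hecke algebra of $G(de,1,r)$ with parameters $\kappa\CQ(O)$ and $(\ga,-1)$. In case (b), take instead its subalgebra for $G(de,e,r)$.

The hyperplanes of $W(w)$ are those of the transpositions, marked (t) below, and the coordinate hyperplanes. The latter are absent in case (b) when $d=1$. The local data are read from the block form of $w$:
\[
\begin{array}{c|c|c|c|c|c}
&W_I&e_I&m_I&\Nh_{W_I}&F_I\\\hline
\text{(t)}&\fS_2^{\,d}&2&d&d&1+\ga\\
\text{(a)}&G(e,1,d)&de&d&d+e\binom d2&\Theta_d/(1-\ga)\\
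\text{(b)}&G(e,e,d)&d&e(d-1)&e\binom d2&\Theta_{d-1}\\
\text{(c)}&G(e,e,d+1)&de&d+1&e\binom{d+1}2&\Theta_d(1-\ga\eta x)/\bigl((1-\ga)(1-\eta x)\bigr)
\end{array}
\]
The roots of $\Pi_I$ are:
\begin{equation}\label{roots}
\begin{array}{ll}
\text{(t)}&\ga\text{ and }-1;\\
\text{(a)}&\Gamma_{[0,d-1]},\text{ with }1\text{ replaced by }\ga;\\
\text{(b)}&\z^ex^{ej}\text{ for }0\le j<d;\\
\text{(c)}&\z^{-n}\text{ times the set }\Gamma_{[1,d]}\text{ with }\ga,\ \eta x\text{ replaced by }1,\ \ga\eta x .
\end{array}
\end{equation}

\begin{proposition}\label{series}
An element of $U_n$ has nonzero degree at $\z$ if and only if it has a symbol of the form $O[\nu]$, with $|\nu|=r$. This gives a $G(e,1,n)$-equivariant bijection $\chi\mapsto\rho_\chi$ from $\Irr(\CH_W(w))$ onto these elements, such that $\Deg(\rho_\chi)=\pm F_w/S_\chi$. The algebra $\CH_W(w)$ is spetsial at $w$.
\end{proposition}

\begin{proof}
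In each case $P_n$ has order $r$ at $\z$. By Lemma \ref{hook}(2), $\Deg(X)(\z)\ne0$ if and only if $X$ has $\ga$-weight $r$. Its core then has rank $0$ in cases (a) and (b), and determinant $x^n\ga^{-r}=\eta x$ in case (c). So the core is a $\bmu_e$-translate of $O$. Conversely each $O[\nu]$ is admissible.

In cases (a) and (c) the stabilizer of $O$ is trivial. So each orbit contains a single $O[\nu]$, and $p(O[\nu])=1$. The centralizer of $w$ in $G(e,1,n)$ acts on $W(w)$ by inner automorphisms, so the bijection is equivariant.

In case (b), $\bmu_e$ acts on the $O[\nu]$ as it does on multipartitions in \S\ref{hecke}. The centralizer is $G(de,1,r)$. An orbit therefore gives, on both sides, a transitive set of the same size for the cyclic group $G(e,1,n)/W$, and we match these sets equivariantly. The degree formula follows in all cases from Lemma \ref{hook}(1), \eqref{small} and \eqref{clifford}.

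\emph{Condition (S1).} A $K$-conjugate $\z'$ of $\z$ has $\ga_{\z'}=\ga$, since $\z^d\in K$. As $\CQ(O)$ has one element on each runner, $\kappa\CQ(O)$ evaluates at $\z'$ to $\bmu_{de}$. The rest is visible in \eqref{roots}.

\emph{Condition (S2).} The highest roots in \eqref{roots} are $\ga$, $\ga$, $\z^ex^{e(d-1)}$ and $\z^{-n}\ga\eta x$, which equal $(x/\z)^{m_I}$. Each root multiplied by $\z^{m_I}$ lies in $K[x]$, since $\z^d\in\bmu_e$, $\z^{de}=1$ and $\eta\in\bmu_e$. The four constant terms are
\[
-\ga,\qquad(-1)^d\ga\, x^{e\binom d2},\qquad(-1)^dx^{e\binom d2},\qquad(-1)^dx^{e\binom{d+1}2}.
\]
They have the required value because $\z^{e\binom d2}=\z^{e\binom{d+1}2}=(-1)^{d-1}$.

\emph{Condition (S3).} The algebra splits over $K(\z,x)$ by \S\ref{hecke}. By \eqref{shape} and \eqref{clifford} the Schur elements lie in $K[x^{\pm1}]$. Being integral over the base ring, they lie in $\BZ_K[x^{\pm1}]$. We have already seen that $F_w/S_\chi\in K[x]$.

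The character $\chi_0$ corresponds to a single row on a runner where $\deg Q$ is maximal. Its symbol is a translate of $\Gn\cup\{x^n\}$ if $\e=1$, and of $(\Gn\setminus\{x^{-1}\})\cup\{x^{n-1}\}$ if $\e=0$. For these, \eqref{defs} gives $s=\pm e^{1-\e}P_n$. Hence
\begin{equation}\label{trivial}
\Deg(\rho_{\chi_0})=\pm1,\qquad\Fr(\rho_{\chi_0})=1 .
\end{equation}
So $S_{\chi_0}=\pm F_w$, and both have constant term $1$ by \eqref{row}. By \eqref{shape} and \eqref{row}, every other Schur element has negative valuation. Its quotient by $S_{\chi_0}$ is then not a polynomial, which gives the uniqueness of $\chi_0$.

\emph{Condition (S4).} In type (t) the Schur elements are $1+\ga$ and $1+\ga^{-1}$. At a coordinate hyperplane the subalgebra is the one defined above for $r=1$, and \eqref{row} gives $S_{\chi_0}=F_I$ in the three cases. Each Schur element is a constant multiple of $s(X)/(s(O)(1-\ga))$, where $X=O[\nu]$ with $|\nu|=1$. Lemma \ref{hook}(3), applied to $X$, says precisely that this divides $F_I$. The remaining assertions follow as for (S3).
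\end{proof}

\subsection{Frobenius eigenvalues}
Write $\z=\exp(2\pi i\alpha)$ with $\alpha\in\BQ$. Let $\chi$ be a character of a spetsial algebra which is rational over $\BC(x)$. Let $\theta\in\Irr(W(w))$ be its specialization at $x=\z$, with central character $\omega_\theta$, and put $\delta_\chi=\delta(F_w/S_\chi)$. Modulo integral powers of $x$, the eigenvalue prescribed by \cite[(5.8)]{Spets2} is
\begin{equation}\label{frob}
\Fr(\chi)=\omega_\theta(w)\,\z^{\alpha\delta_\chi},\qquad\text{where }\alpha\delta_\chi\in\BZ .
\end{equation}
All the characters considered in this section are rational over $\BC(x)$.

\begin{proposition}\label{eigen}
In Proposition \ref{series} we have $\Fr(\rho_\chi)=\Fr(\chi)$.
\end{proposition}

\begin{proof}
Put $b=de\alpha\in\BZ$, so that $\z=\z_{de}^b$ and $\ga=\z_e^{-b}x^d$. Let $u_k=\z_e^{i_k}x^{a_k}$ run over the top $r$ beads of $O$ on each runner. The symbol $X=O[\nu]$ of $\rho_\chi$ is obtained by replacing each $u_k$ by $\ga^{n_k}u_k$, where $\sum n_k=r$. We write $\sim$ for equality up to a summand independent of $\nu$.

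Compute $c_2(X)$ with the representatives $i_k-bn_k$. The sum $p_1$ is then independent of $\nu$, so
\[
c_2(X)\sim\sum_k\bigl(b\,i_kn_k-\tfrac12b^2n_k^2\bigr).
\]
We have $\delta(u-v)=\deg u+\deg v$ and $\delta(\Theta_a)=ea(a+1)/2$. The sum of the degrees of the beads is independent of $\nu$. So \eqref{defs} gives $\delta_\chi\sim-\frac e2\sum_k(a_k+dn_k)^2$, whence
\[
\alpha\delta_\chi\sim-\sum_k\bigl(b\,a_kn_k+\tfrac12bd\,n_k^2\bigr).
\]
Since $\sum n_k^2\equiv r\pmod 2$, the class of $\alpha\delta_\chi$ modulo $\BZ$ is independent of $\nu$. It is zero for $\chi_0$.

The scalar $\z_{de}\in G(de,1,r)$ acts in the representation indexed by $\nu$ as $\prod_k(\kappa u_k)(\z)^{n_k}$, and $w$ is the $b$th power of this scalar. So $\omega_\theta(w)=\exp(2\pi i\beta)$ with
\[
\beta\sim\sum_kb\,n_k(i_k/e+\alpha a_k).
\]
Adding, we get $\beta+\alpha^2\delta_\chi\sim c_2(X)/e$. Thus $\Fr(\chi)/\Fr(X)$ is independent of $\nu$. It equals $1$ for $\chi_0$, by \eqref{trivial}.
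\end{proof}

\section{Axioms for spetses}

\subsection{The axioms}
Consider a class of spetsial groups closed under taking parabolic subgroups. A \emph{solution} on this class attaches to each split coset $\BG=(V,W)$ a finite set $\Uch(\BG)$, also written $\Uch(W)$, with maps $\Deg$ to nonzero polynomials and $\Fr$. It must satisfy the conditions below. They restate, in this order, Axioms 5.1, 5.3, 5.6, 5.13, 5.16, 5.19 and 5.20 of \cite{Spets2}, the seven axioms of its main theorem.

\begin{enumerate}
\item[(A1)] The data for a product are the products of the data. A torus has one character, with degree and eigenvalue $1$.
\item[(A2)] The group $N_{\GL(V)}(W)/W$ acts on $\Uch(\BG)$, preserving $\Deg$ and $\Fr$. The bijections below are equivariant.
\item[(A3)] For each $\z$-regular $w$ there are an algebra $\CH_W(w)$, spetsial at $w$, and a bijection $\chi\mapsto\rho_\chi$ from its irreducible characters onto the \emph{principal $\z$-series} $\{\rho\mid\Deg(\rho)(\z)\ne0\}$. We have $\Deg(\rho_\chi)=\pm F_w/S_\chi$ and $\Fr(\rho_\chi)=\Fr(\chi)$.
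\item[(A4)] For $z\in ZW$, the algebra $\CH_W(zw)$ is obtained from $\CH_W(w)$ by substituting $x/z$ for $x$. This gives the \emph{Ennola transform} from the principal $\z$-series to the principal $z\z$-series. Its effect on degrees and eigenvalues is then given by (A3).
\item[(A5)] Call a character of $\BL=(V,W_\BL)$ \emph{cuspidal} if its degree vanishes at $1$ to order equal to the rank of $W_\BL$. Then $\Uch(\BG)$ is partitioned into series, indexed by the $W$-classes of pairs $(\BL,\la)$ with $W_\BL$ parabolic and $\la$ cuspidal. The series of $(\BL,\la)$ is indexed by the characters of a Hecke algebra of the stabilizer $W_\BG(\BL,\la)$ of $\la$ in $N_W(W_\BL)/W_\BL$, and
\[
\Deg(\rho_\chi)=\frac{\Deg(\la)\,P_W}{P_{W_\BL}\,S_\chi},\qquad\Fr(\rho_\chi)=\Fr(\la).
\]
The parameters at a hyperplane $H$ have the form $\z_{e_H}^jx^{m_j}$ with $m_j\in\BQ$, and are the roots of a polynomial in $K[t,x]$. For the torus the algebra is $\CH_W$ and the bijection is that of (A3). All this is compatible with products.
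\item[(A6)] The parameters at $H$ are the same as for the pair $(\BL,\la)$ in the fixator $W_H$ of $H$.
\item[(A7)] $\Uch(\BG)$ is partitioned into families, stably under Ennola transforms. The valuation and the degree of $\Deg(\rho)$ are constant on each family $\CF$. The intersection of $\CF$ with the principal $1$-series is a Rouquier block $B$ of $\CH_W$, and
\[
\sum_{\rho\in\CF}\Deg(\rho)(x)\Deg(\rho)^*(y)=\sum_{\theta\in B}\Feg(\theta)(x)\Feg(\theta)(y).
\]
\end{enumerate}

Here $K$ may be any field of definition stable under complex conjugation. We construct the solution for $W_n$ over $\BQ(\z_e)$; the uniqueness proof does not depend on $K$.

We say that two solutions \emph{agree} on $W$ if there is a bijection between their sets $\Uch(W)$ which preserves $\Fr$ and the series of (A5), and preserves $\Deg$ up to a sign constant on each series.

\subsection{Families}
The \emph{profile} of a symbol is the multiset of the degrees of its beads. We put two elements of $U_n$ in the same family if their symbols have the same profile, with one exception: the $e$ elements attached to a $\bmu_e$-stable symbol form $e$ families.

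The same rule, applied to the symbols with $x$-core $O_\e$, gives the Rouquier blocks of $\CH_{W_n}$. This is the theorem of Brou\'e and Kim \cite{BrKi}, for which see also \cite[Prop.~3.20]{Chl2} and \cite{Chl3}.

\begin{proposition}\label{families}
These families satisfy the summation formula of (A7). The valuation and the degree of $\Deg(X)$ are constant on each of them.
\end{proposition}

\begin{proof}
The second assertion is clear from \eqref{defs}. For the first, fix a profile and a large $j$ in \eqref{defs}, so that $M=ej+\e$. Let $a_1\ge\dots\ge a_M$ be the degrees of the elements of $X_+$, and put $E=P_n\,x^{-c(M)}/\prod_k\Theta_{a_k}$. For $\omega\in\bmu_e^M$ put
\[
\Delta_\omega=\det\bigl((\omega_kx^{a_k})^h\bigr)_{1\le k\le M,\ 0\le h<M}.
\]
If the monomials $\omega_kx^{a_k}$ are distinct, they form the set $X_+$ of a symbol $X$, and $P_n/s(X)=\pm E\Delta_\omega/\Delta(\bmu_e)^j$. Otherwise $\Delta_\omega=0$.

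Expand the determinant by grouping the columns according to $h$ modulo $e$. We get
\begin{equation}\label{laplace}
\Delta_\omega=\sum_f\sgn(f)\,\Delta_f\prod_k\omega_k^{f(k)},\qquad
\Delta_f=\prod_kx^{f(k)a_k}\prod_{\substack{k<l\\f(k)=f(l)}}(x^{ea_l}-x^{ea_k}).
\end{equation}
Here $f:\{1,\dots,M\}\to\{0,\dots,e-1\}$ takes each value $i$ as often as $h\equiv i$ occurs, and $\sgn(f)$ is the sign of the corresponding shuffle.

When $\Delta_f\ne0$, the sets $\{a_k\mid f(k)=i\}$ are the $\beta$-sets of a multipartition of $n$ with the given profile. By the classical formula for fake degrees (\cite{St}, \cite{Ma}), for $\e=1$ the fake degree of the corresponding character is $E\Delta_f$. For $\e=0$, put $\Delta'_f=\sum_{c\in\BZ/e}\Delta_{f+c}$. If the multipartition has stabilizer of order $p$, each of the $p$ corresponding characters has fake degree $E\Delta'_f/p$.

Each symbol arises from the same number of vectors $\omega$ as each multipartition does from maps $f$. That number is the product of the factorials of the multiplicities of the $a_k$. Below, $\|g\|$ stands for $g(x)g^*(y)$; note that $\|\Delta(\bmu_e)^j\|=e^{M-\e}$.

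Let $\e=1$. Parseval's identity for \eqref{laplace} gives $\sum_\omega\|\Delta_\omega\|=e^M\sum_f\|\Delta_f\|$. Hence
\[
\sum_X\|P_n/s(X)\|=e\sum_\theta\|\Feg(\theta)\|.
\]
Since each orbit has $e$ symbols, this is the required formula.

Let $\e=0$. Admissibility means that $\prod\omega_k=(-1)^{j(e-1)}$. Shifting the residue classes of the columns is a product of $j$ cycles of length $e$, so $\sgn(f+1)=(-1)^{j(e-1)}\sgn(f)$. For admissible $\omega$, the terms of \eqref{laplace} indexed by the $f+c$ therefore add up to $\sgn(f)\Delta'_f\prod\omega_k^{f(k)}$. Parseval's identity on the coset of the $e^{M-1}$ admissible $\omega$ gives $\sum_\omega\|\Delta_\omega\|=e^{M-2}\sum_f\|\Delta'_f\|$. Hence
\[
\sum_X\|eP_n/s(X)\|=\sum_\nu\|E\Delta'_\nu\|,
\]
where $X$ runs over the admissible symbols and $\nu$ over the multipartitions with the given profile. An orbit with stabilizer of order $p$ has $e/p$ members. It contributes $e\cdot p\|\Deg(X)\|$ on the left, or $e\cdot p\|\Feg(\theta)\|$ on the right. Dividing by $e$ gives the formula.

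A $\bmu_e$-stable symbol is alone with its profile. Both sides then consist of $e$ equal terms, so the formula holds for each of the $e$ families.
\end{proof}

\subsection{Verification of the axioms}

\begin{theorem}\label{existence}
For suitable signs in \eqref{malle}, the sets $U_n$ define a solution on the class of all products of groups $G(e,1,n)$ and $G(e,e,n)$.
\end{theorem}

We call it the \emph{standard} solution.

\begin{proof}
We use $U_n$ for irreducible groups and symmetric groups, and define the other data by (A1). All the axioms pass to products.

A few groups have two descriptions. For $G(2,1,1)$, $G(3,3,2)$ and $G(2,2,3)$ both give only the principal $1$-series. For $G(2,1,2)\simeq G(4,4,2)$ both give one more character, with degree $\pm x(x-1)^2/2$ and eigenvalue $-1$. We use the description $G(4,4,2)$.

\emph{Axioms (A3), (A4), (A7).} Axiom (A3) is given by Propositions \ref{series} and \ref{eigen}. Replacing $\z$ by $z\z$ preserves $d$, and in case (c) replaces $\eta$ by $\eta/z$. So \eqref{roots} proves (A4). On symbols, the Ennola transform is the substitution $x\mapsto x/z$ followed by a translation in $\bmu_e$. This preserves profiles, so (A7) follows from Proposition \ref{families}.

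\emph{Axioms (A5), (A6).} By Lemma \ref{hook}(2), the cuspidal elements of $U_m$ are those whose symbol is an $x$-core. In particular $\fS_a$ has none for $a\ge2$. So the cuspidal pairs of $W_n$ are the torus and the pairs $(W_m,\la)$, where $\la$ is attached to an admissible $x$-core $C$ of rank $m\ge1$.

Let $r=n-m\ge1$ and $p=p(C)$. The group $N_W(W_m)/W_m=G(e,1,r)$ acts on $U_m$ through its quotient $G(e,1,m)/W_m$. So the $p$ characters attached to $C$ are conjugate, each with stabilizer $G(e,p,r)$. We take the Hecke algebra of this group defined by $(x,-1)$ and $\CQ(C)$, the latter multiplied by a fixed power of $x$ to make all exponents nonnegative.

By \S\ref{hecke}, its characters match the elements of $U_n$ with symbols $C[\nu]$. The matching can be made equivariant, because a diagonal matrix supported on the last $r$ coordinates fixes $\la$ and permutes transitively the characters attached to $\nu$. Lemma \ref{hook}(1) and \eqref{clifford} give the degree formula of (A5) up to sign. We choose one sign for each orbit of cuspidal characters and let (A5) fix the others. The eigenvalue depends only on the shape, so it is constant on the series.

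The torus corresponds in the same way to $C=O_\e$, with algebra $\CH_W$. Finally, $W_H$ is $W_{m+1}$ for a coordinate hyperplane and $W_m\times\fS_2$ otherwise. This gives (A6).

\emph{Axiom (A2).} Except for $G(3,3,3)$ and $G(2,2,4)$, the normalizer of $W_n$ is generated by $G(e,1,n)$ and the centralizer of $W_n$ (see \cite[Ch.~2]{LeTa}). Equivariance has then been checked above.

In the two exceptional cases every character is cuspidal or in the principal $1$-series. We let the normalizer fix the former and act on the latter as on $\Irr(W)$. The nontrivial orbits are:
\begin{itemize}
\item for $G(3,3,3)$, four characters of degree $x^3(x^3+1)$;
\item for $G(2,2,4)$, two triples, of degrees $x^2(x^4+x^2+1)$ and $x^6(x^4+x^2+1)$.
\end{itemize}
Each of these characters is alone in its family, so we may rearrange the bijections of (A3) within an orbit. Every other character is determined by its degree up to sign.

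For central $w$, the degrees above are unchanged by $x\mapsto x/\z$, and we use on these orbits the bijection for $\z=1$. For the other regular $\z$ these degrees vanish, except when $W=G(2,2,4)$ and $\z=\pm i$. There $W(w)=G(4,2,2)$, and its three classes of hyperplanes all have parameters $(\ga,-1)$. They are permuted transitively by the centralizer $G_8$ of $w$ in the Weyl group of type $F_4$. So the two triples correspond to two orbits of three linear characters. Transitive $\fS_3$-sets with three elements are isomorphic, and the bijection can again be chosen equivariant.
\end{proof}

\section{Determination of $\Uch(\BG)$}

\subsection{Descent from a larger rank}

\begin{proposition}\label{descent}
For all $e$ and $n$ there is an integer $N(e,n)$ with the following property. If $N\ge N(e,n)$, every solution on the parabolic subgroups of $W_N$ agrees with the standard solution on $W_1,\dots,W_n$.
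\end{proposition}

Let such a solution be given. Put $R_m=\Nr_{W_m}$, which bounds the degrees of the fake degrees of $W_m$. Summing (A7) over the families gives, for real $x$,
\begin{equation}\label{total}
\sum_{\rho\in\Uch(W)}|\Deg(\rho)(x)|^2=\sum_{\theta\in\Irr(W)}\Feg(\theta)(x)^2 .
\end{equation}
So $\deg\Deg(\rho)\le R_m$ for all $\rho\in\Uch(W_m)$.

The principal $1$-series is prescribed by (A5). For a symmetric group it exhausts \eqref{total}, as it does in the standard solution. So we may assume $e\ge2$, and the only cuspidal pairs other than the torus are pairs $(W_m,\la)$.

Fix $m\le n$. In what follows, ``bounded'' and ``finitely many'' refer to bounds depending only on $e$ and $m$, and not on the solution. We use only ranks which are bounded in this sense, and $N(e,n)$ is the largest of them. The proof has four steps.

\subsubsection*{First step: the relative Hecke algebras}
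Let $\la\in\Uch(W_m)$ be cuspidal, and let $p$ be the length of its orbit under $G(e,1,m)$. Its relative group in $W_{m+r}$ is $G(e,p,r)$.

By (A6) and compatibility with products, the transpositions have parameters $(x,-1)$. By (A6) again, the parameters at the coordinate hyperplanes do not depend on $r$. We write them as the $p$th powers of a $\bmu_p$-stable set
\[
\CQ_\la=\{Q_i=\z_e^ix^{k_i}\mid i\in\BZ/e\},\qquad k_i\in\BQ .
\]
If $p=e$ there are no such hyperplanes, and we take $k_i=0$. We make one choice of $\CQ_\la$ for the whole orbit of $\la$. By (A5) and \eqref{clifford}, a character $\rho$ of the series, attached to a multipartition $\nu$ of $r$ with stabilizer of order $p'$, satisfies
\begin{equation}\label{unknown}
\Deg(\rho)\,(1-x)^rP_m\,S_\nu(x;\CQ_\la)=(p/p')\Deg(\la)\,P_{m+r}.
\end{equation}

Since $Q_i^p$ has degree at most $e/p$ over $\BC(x)$, the denominator of $k_i$ is at most $e$. Schur elements depend only on the ratios of the $Q_i$, so we may now normalize by $\min k_i=0$.

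Take $r=1$, with the box in a component where $k_i=0$. By \eqref{row} we have $\val S_\nu\le-\max k_i$. So $\max k_i\le\val\Deg(\rho)\le R_{m+1}$. Hence there are only finitely many possibilities for $(k_i)$.

\subsubsection*{Second step: the exponents are integers}
Suppose that $k_i-k_j=b/h$ in lowest terms, with $h\ge2$. By Dirichlet's theorem we can choose a bounded $r$ such that $\ell=h(r-1)+b$ is a prime greater than $e$, $m+r$ and $R_m+1$. Here we use $h\ge2$.

Put $D=e!$ and $x=v^D$. Let $\nu$ be a single row of length $r$ in component $i$. By \eqref{row}, $S_\nu$ is divisible in $\BC[v^{\pm1}]$ by $1-\z_e^{i-j}v^{\ell D/h}$.

As $\ell$ is prime to $eD$, this factor has a zero $v_0\in\bmu_{eD}$. It then vanishes on all of $v_0\bmu_\ell$. This gives $\ell-1$ distinct values of $x$ whose order is divisible by $\ell$. None of them is a root of $P_{m+r}$. By \eqref{unknown} they are all roots of $\Deg(\la)$, which has degree at most $R_m<\ell-1$. This is a contradiction.

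So the $k_i$ are integers, and $\CQ_\la=\CQ(C_\la)$ for an $x$-core $C_\la$. Its content is not yet known, but it belongs to a finite list. By Lemma \ref{hook}(1), formula \eqref{unknown} becomes
\begin{equation}\label{unknown2}
\Deg(\rho)=\pm\frac p{p'}\cdot\frac{\Deg(\la)\,s(C_\la)}{P_m}\cdot\frac{P_{m+r}}{s(C_\la[\nu])}.
\end{equation}

\subsubsection*{Third step: every standard cuspidal character occurs}

\begin{lemma}\label{occurs}
Let $C$ be an admissible $x$-core of rank $m\ge1$. There is a cuspidal $\la\in\Uch(W_m)$ such that $C_\la$ is a translate of $C$ and, with $p$ the length of the orbit of $\la$,
\[
\Deg(\la)=\pm\frac{e^{1-\e}P_m}{p\,s(C)},\qquad\Fr(\la)=\Fr(C).
\]
\end{lemma}

\begin{proof}
Put $\ga=x/\z_e$. Each $x$-runner meets each $\ga$-runner in a coset of $\langle x^e\rangle$, which contains both beads and vacant positions. So we can move a bead from any $\ga$-runner to any other without changing the $x$-core.

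Starting from $C$, we reach in this way a symbol $X_0$ with $x$-core $C$ and $\ga$-core $O_\e$. If $n_0$ is its rank, then $\ga^{n_0}=\det X_0=x^{n_0-m}\det C$. Hence $X_0$ is admissible, and $e$ divides $n_0$ if $\e=0$.

Write $X_0=Z\sqcup\{u_0\}$ with $u_0$ of maximal degree. For $j\ge1$ put
\[
u_j=x^{ej}u_0,\qquad X_j=Z\sqcup\{u_j\},\qquad n_j=n_0+ej .
\]
Since $x^e=\ga^e$, the symbol $X_j$ has the same two cores as $X_0$. It has rank $n_j$, and $p(X_j)=1$. By \eqref{defs}, the number $a=\val\Deg(X_j)$ does not depend on $j$.

The scalar $\z_e$ lies in $W_{n_j}$, and $X_j$ is in the principal $\z_e$-series of the standard solution. By (A3) and (A4), the degrees and eigenvalues in this series are the same for all solutions. So the given solution has a character $\rho\in\Uch(W_{n_j})$ with
\[
\Deg(\rho)=\pm e^{1-\e}P_{n_j}/s(X_j),\qquad\Fr(\rho)=\Fr(C).
\]
This degree has order $m$ at $x=1$. The Schur elements in (A5) do not vanish at $1$, so $\rho$ lies in the series of a cuspidal character $\la$ of $W_m$. In particular $\Fr(\la)=\Fr(C)$.

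Let $\nu$ be a multipartition of $r=n_j-m$ attached to $\rho$, and put $Y=C_\la[\nu]$. Both $\la$ and $\nu$ may depend on $j$. We show that $Y$ is a translate of $X_j$ once $j$ exceeds a bounded value.

By \eqref{unknown} and \eqref{shape},
\[
a=\val\Deg(\la)-\val S_\nu\ \ge\ r-\bar\nu_1 .
\]
So $\nu$ has at most $a$ boxes outside a longest row. Let $u'$ be the bead of $Y$ moved by that row. There are finitely many possibilities for $Y\setminus\{u'\}$ and for $u_j/u'$. Hence
\[
(u_j/u')\,Y=Z'\sqcup\{u_j\},
\]
where $Z'$ belongs to a finite list independent of $j$. By \eqref{defs}, up to a constant and a power of $x$,
\begin{equation}\label{ratio}
\frac{s(Y)}{s(X_j)}=\frac{s(Z')}{s(Z)}\cdot\frac{\prod_{v\in Z\setminus Z'}(u_j-v)}{\prod_{v\in Z'\setminus Z}(u_j-v)}.
\end{equation}

Suppose $Z\ne Z'$, and take $v$ in their symmetric difference. The binomial $u_j-v$ has $\deg u_j-\deg v$ distinct nonzero roots. A root shared with $u_j-v'$, for $v'\ne v$, is a root of $v-v'$, so the number of shared roots is bounded. Thus \eqref{ratio} has at least $ej-O(1)$ zeros and poles in $\BC^\times$.

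On the other hand, by \eqref{unknown2} the ratio $s(Y)/s(X_j)$ is a constant multiple of $\Deg(\la)s(C_\la)/P_m$. This has a bounded number of zeros and poles. So $Z=Z'$ as soon as $j$ exceeds a bounded value.

For such a $j$, the symbol $Y$ is a translate of $X_j$, and $C_\la$ is the corresponding translate of $C$. Then $p'=1$, $s(Y)=\pm s(X_j)$ and $s(C_\la)=\pm s(C)$. Now \eqref{unknown2} gives the degree of $\la$.
\end{proof}

\subsubsection*{Fourth step: there is nothing else}
We show by induction on $m$ that the cuspidal characters of $W_m$ are the standard ones, with the standard orbits, and with $C_\la$ a translate of the symbol of $\la$. By \eqref{unknown2} and (A5), this implies that the series above them are standard as well.

By induction, the non-cuspidal characters of $W_m$ contribute to \eqref{total} the same amount as in the standard solution. So the same is true of the cuspidal characters.

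Let $C$ run over the $\bmu_e$-orbits of admissible $x$-cores of rank $m$, and put $g_C=|e^{1-\e}P_m/s(C)|^2$. In the standard solution the cuspidal contribution is $\sum_Cg_C/p(C)$.

In the given solution, Lemma \ref{occurs} provides for each $C$ an orbit of $p$ cuspidal characters, which contributes $g_C/p$. These orbits are distinct, since $C_\la$ determines the orbit of $C$. Moreover $C_\la$ is stable under $\bmu_p$, so $p\le p(C)$. Any further cuspidal character adds a term which is nonnegative and not identically zero.

The two totals can therefore be equal only if $p=p(C)$ for every $C$ and there is no further cuspidal character. This proves Proposition \ref{descent}.\qed

\subsection{One group at a time}
Call an admissible $x$-core $C$ of rank $m\ge1$ \emph{invisible up to rank $N$} if no symbol with $x$-core $C$ and rank at most $N$ lies in a principal $\z$-series with $\z$ regular.

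\begin{lemma}\label{split}
Let $e\ge7$ and $N\ge m$, and suppose that $C$ is invisible up to rank $N$. Then there are infinitely many solutions on the parabolic subgroups of $W_N$, no two of which agree on $W_m$.
\end{lemma}

\begin{proof}
Choose an integer $j\ge1$ and a root of unity $\omega$. In each $U_n$ with $m\le n\le N$, replace every character $\rho$ with $x$-core $C$ by $j^2$ copies, of degree $\Deg(\rho)/j$ and eigenvalue $\omega$. Keep the families, the relative Hecke algebras, and the action of the normalizer on each copy. Extend to the other parabolic subgroups by (A1).

The principal series are untouched, so (A3) and (A4) still hold. The sums in (A7) do not change. Each copy of a series satisfies (A2), (A5) and (A6). Different values of $j$ give sets $\Uch(W_m)$ of different sizes.
\end{proof}

\begin{proposition}\label{invisible}
There is an admissible $x$-core of rank $m$, invisible up to rank $N$, in each of the following cases.
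\begin{enumerate}
\item $\e=1$, $N=m\ge2$ and $e\ge21$.
\item $\e=0$, $N=m\ge3$ and $e\ge1200$.
\item $\e=1$, $m=2$, and either $N=2$ and $e\ge7$, or $N\ge2$ and $e\ge16N^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $[X]=\sum_{u\in X\setminus\Gn}u-\sum_{v\in\Gn\setminus X}v$ in the group ring $\BZ[\Gamma]$. If $X$ lies in the principal $\z$-series, its $\ga_\z$-core $O$ is a $\bmu_e$-translate of $O_\e$ or of some $O'_\eta$. Hence
\begin{equation}\label{balance}
[X]\text{ and }[O]\text{ have the same image in }\BZ[\Gamma/\langle\ga_\z\rangle]=\BZ[\bmu_{de}].
\end{equation}
If $X=C$ is an $x$-core of shape $(k_i)$, then $(x-1)[C]$ is the sum of the elements of $\CQ(C)$ minus the sum of those of $\bmu_e$. The element $(x-1)[O]$ has at most $2-\e$ negative terms. So \eqref{balance} implies that \emph{at most $2-\e$ elements of $\bmu_e$ are missed by the $e$ numbers $\z_e^i\z^{k_i}$}.

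If $\z\notin\bmu_e$, each entry $k_i=\pm1$ causes a miss. The case $\z=1$ does not occur, since $C$ is cuspidal. Let $\z=\z_e^c$ with $c\ne0$ in $\BZ/e$, and let $S\subset\BZ/e$ contain the support of $(k_i)$. The map $i\mapsto i+ck_i$ fixes the points outside $S$. So each $i\in S$ sent outside $S$ causes a miss.

Call a pair of elements of $S$ \emph{isolated} if no other ordered pair in $S$ has the same difference. If $k_i=k_{i'}=\pm1$ and the pair $(i,i')$ is isolated, then at least one of $i$ and $i'$ is sent outside $S$.

(1) Every odd positive integer is a sum of four squares of integers whose sum is $1$; this is Cauchy's classical consequence of the three-square theorem. So choose $r_1,\dots,r_4$ with $\sum r_j=1$ and $\sum r_j^2=2m-3$.

Put $1$ at positions $0$ and $10$, put $-1$ at positions $1$ and $8$, and put the $r_j$ at positions $2,4,5,6$. This shape has content $1$ and rank $m$. In $S=\{0,1,2,4,5,6,8,10\}$ the pairs $(0,10)$ and $(1,8)$ are isolated when $e\ge21$. So there are at least two misses for every $\z\ne1$.

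(2) Write $m-3=r_1^2+\dots+r_4^2$, and put $r_1,-r_1,\dots,r_4,-r_4$ at positions $0,\dots,7$. Put $1$ at positions $t_1,t_2,t_3$ and $-1$ at positions $t_4,t_5,t_6$. Choose $(t_1,\dots,t_6)$ uniformly at random, subject to the admissibility condition $\sum ik_i\equiv0\pmod e$. Any five of the $t_a$ are independent and uniform.

We want the fourteen positions to be distinct, and the six pairs within the two triples to be isolated. This excludes $63+6(14\cdot13-1)=1149$ congruences, each involving at most four of the $t_a$. Six of them read $2(t_a-t_b)\equiv0$ and have probability at most $2/e$. Each of the others has a coefficient $\pm1$, so has probability $1/e$.

A good choice therefore exists for $e\ge1200$. It gives an admissible core of rank $m$ with at least four misses for every $\z\ne1$.

(3) Let $A$ and $B=\{b,b'\}$ be disjoint subsets of $\bmu_e$, with three and two elements. Put $C=(\Gn\setminus x^{-1}B)\cup A$, an $x$-core of content $1$ and rank $2$. If $X=C[\nu]$ has $x$-weight $r\le N-2$, then $[X]-[C]$ is a sum of $r$ terms $xu-u$.

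For each such term, join $u(\z)$ to $\z u(\z)$ by an edge. If \eqref{balance} holds, each connected component contains as many elements of $A$ as of the multiset formed by $\z^{-1}B$ and the single term of $[O]$. So there are distinct $a,a'\in A$ with
\[
a/b=\z^i,\qquad a'/b'=\z^j,\qquad 0<|i|,|j|\le N-1 .
\]
If $N=2$ there are no edges and $i=j=-1$, so $a/a'=b/b'$. This is impossible if $A$ and $B$ have exponents $\{0,1,2\}$ and $\{3,6\}$ and $e\ge7$.

In general we have $(a/b)^j=(a'/b')^i$. Take the exponents $\{T,T^2,T^3\}$ for $A$ and $\{0,1\}$ for $B$, where $T=2N$. Then $a/b=\z_e^{h}$ and $a'/b'=\z_e^{h'}$, with $0<h,h'\le T^3$, and one of $h,h'$ is at least $N$ times the other. Hence $0<|jh-ih'|<16N^4\le e$, a contradiction.
\end{proof}

The character $\la$ of \S1 is the one in the proof of (3) for $e=7$ and $N=2$. The character of $G(7,1,3)$ mentioned there has symbol $(\Gn\setminus\{\z_7^3x^{-1},\z_7^6x^{-2}\})\cup\{1,\z_7,\z_7^2\}$.

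\subsection{The main theorem}
For the primitive groups we quote \cite[Theorem 6.3]{Spets2}: for each primitive irreducible spetsial group, the axioms (A1)--(A7) have a solution, unique up to the signs of the cuspidal degrees. On the imprimitive parabolic subgroups, that solution consists of Malle's data \cite[Appendix A]{Spets2}.

That theorem is stated under the usual assumptions on generic Hecke algebras, which we inherit for the primitive groups only. The two principal ones, freeness and the existence of the canonical form, are now theorems (see \cite{CCPP}).

\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item The axioms (A1)--(A7) have a solution on the class of all spetsial reflection groups. The sets $\Uch(\BG)$ and the function $\Fr$ are unique, and $\Deg$ is unique up to the choice of signs for the cuspidal characters. For $G(e,1,n)$ and $G(e,e,n)$ the solution is given by \eqref{malle}.
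\item The data for $G(e,1,n)$, respectively $G(e,e,n)$, are determined by the axioms for $G(e,1,N)$, respectively $G(e,e,N)$, and its parabolic subgroups, whenever $N\ge N(e,n)$.
\item The axioms for $W$ and its parabolic subgroups alone have infinitely many solutions, with $|\Uch(W)|$ unbounded, when
\[
W=G(e,1,2),\ e\ge7;\qquad W=G(e,1,n),\ e\ge21,\ n\ge2;\qquad W=G(e,e,n),\ e\ge1200,\ n\ge3 .
\]
Moreover, for the series $G(e,1,n)$, any bound in (2) satisfies $N(e,2)\ge\lfloor e^{1/4}/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (2) is Proposition \ref{descent}. Assertion (3) follows from Lemma \ref{split} and Proposition \ref{invisible}.

For (1), each axiom involves only one group and its parabolic subgroups. Signs can be changed freely on an orbit of cuspidal characters and the series above it. So Theorem \ref{existence} and the quoted theorem together define a solution. Any other solution agrees with it on the two infinite series by (2), on the primitive groups by the quoted theorem, and on products by (A1).
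\end{proof}

\begin{remark}
When $e$ and $n$ are coprime, $G(e,e,n)$ has trivial centre. So uniqueness for one group would still fail if the Ennola transforms by $ZW$ were required to act on all of $\Uch(\BG)$.

The bounds $21$ and $1200$ are not claimed to be optimal. Like the theorem of \cite{Spets2}, Theorem \ref{main} concerns split cosets and the seven axioms above. It does not assert that the partition into families is unique, and it does not address the supplementary axioms of \cite[\S5.2]{Spets2}.
\end{remark}

\end{document}
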